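\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={6in,8.6in},centering]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\hn}{\mathbb{H}^{N}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Poincar\'e-Hardy inequalities and symmetric spaces]{Sharp Poincar\'e-Hardy and Poincar\'e-Rellich inequalities on hyperbolic coverings,\\ and a characterization of symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a normal covering of a closed Riemannian manifold of dimension $N\ge3$ with non-elementary hyperbolic deck group, for instance the universal covering of a closed manifold of variable negative curvature. Let $\lambda_0$ be the bottom of its $L^2$-spectrum. We prove that $-\Delta-\lambda_0$ satisfies a Hardy inequality with weight $r^{-2}$. This follows from a rearrangement invariant inequality, which also yields Poincar\'e-Sobolev and Faber-Krahn inequalities. In both forms the Hardy constant at infinity is at most $1/4$, its value on the hyperbolic space. When $M$ is contractible, the rearrangement invariant constant equals $1/4$ if and only if $M$ is a rank one symmetric space. Nothing is assumed about curvature or conjugate points. The same spaces are characterized by the Faber-Krahn profile at large volumes, by equality in Cheeger's inequality, and by equality in the entropy bound for $\lambda_0$. We also obtain Rellich-type inequalities of all orders.
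\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given a nonnegative elliptic operator, one would like to know the largest potentials that can be subtracted from it without destroying positivity. This question goes back to Agmon. Devyver, Fraas and Pinchover \cite{DFP} construct such optimal Hardy weights for general subcritical operators out of positive solutions. To turn the construction into a geometric inequality one has to know how these solutions behave, and on a manifold without continuous symmetries this is the main difficulty.

On a complete Riemannian manifold $M$ consider the Poincar\'e inequality with its best constant,
\begin{equation}\label{Q}
Q(u):=\int_M|\nabla u|^2-\lambda_0\int_M u^2\ge0\qquad\forall u\in C_c^\infty(M).
\end{equation}
On the hyperbolic space $\hn$ one has $\lambda_0=(N-1)^2/4$. For $N\ge3$, Akutagawa and Kumura \cite{AK} and Berchio, Ganguly and Grillo \cite{BGG} proved there that
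\begin{equation}\label{hyp}
Q(u)\ge\frac14\int_{\hn}\frac{u^2}{r^2},
\end{equation}
where $r$ is the distance from a pole, and that $1/4$ is sharp. This \emph{Poincar\'e-Hardy inequality} has been refined and extended in many ways, see e.g. \cite{BG,BGGP,FLLM}, and \cite{FP} for harmonic manifolds and Damek-Ricci spaces. A companion result is the Poincar\'e-Sobolev inequality on $\hn$, see \cite{MS}.

These results rest on explicit formulas, and they pass to other manifolds by comparison. For example, by \cite{BGG}, inequality \eqref{hyp} holds on every Cartan-Hadamard manifold with curvature at most $-1$, provided $\lambda_0$ is replaced by $(N-1)^2/4$. But if such a manifold covers a closed one, then $\lambda_0>(N-1)^2/4$ unless the curvature is identically $-1$, see \cite{JZ}. So in variable curvature this comparison does not improve the \emph{sharp} inequality \eqref{Q}. We therefore take up the question on general manifolds raised in \cite[Problem 1]{BGG}, in the following form.

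\medskip
\noindent\textbf{Problem 1.} \emph{Let $M$ be the universal covering of a closed manifold of negative curvature. Can a Hardy term be added to \eqref{Q}, with the true value of $\lambda_0$? How large can its coefficient be, and what does the value $1/4$ say about the geometry of $M$?}
\medskip

The answer to the first question is positive. In Theorem \ref{main} we prove that
\[
Q(u)\ge c\int_0^\infty\frac{u^*(V)^2}{\log^2(1+V^{1/N})}\,dV,
\]
where $u^*$ is the decreasing rearrangement of $|u|$. On $\hn$ this is equivalent to \eqref{hyp} by symmetrization, up to the value of the constant. In general it implies the inequality with weight $r^{-2}$, for every pole. It also implies the full range of Poincar\'e-Sobolev inequalities and a Faber-Krahn inequality of the optimal order. Theorem \ref{sharp} shows that, in the natural normalization, the Hardy constant at infinity never exceeds $1/4$.

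\subsection{General metrics and rigidity} Curvature plays no role in the proofs. We only use that the deck group is hyperbolic, so the results hold for \emph{every} metric on the underlying closed manifold. Our second main result, Theorem \ref{rigid}, is proved in the same generality for aspherical manifolds. It says that \emph{the rearrangement invariant Poincar\'e-Hardy constant equals $1/4$ exactly when the metric is locally symmetric}.

The method also settles, in this class, the equality cases of the classical bounds
\begin{equation}\label{chain}
\mathfrak i(M)^2\le4\lambda_0\le\mathfrak v(M)^2,
\end{equation}
where $\mathfrak i$ is the Cheeger constant and $\mathfrak v$ the volume entropy. In negative curvature Ledrappier \cite{Le} showed that $4\lambda_0=\mathfrak v^2$ forces the horospheres to have constant mean curvature, and symmetry then follows from \cite{FL,BFL,BCG}. This was extended to manifolds without focal points by Ledrappier and Shu \cite{LS}, and to visibility manifolds by Zimmer \cite{Zi}. See also \cite{LW} for arbitrary metrics and for rigidity under Ricci bounds, and \cite{JZ,JWZ} for equality in the bounds of McKean and Yau. In \cite{Le,LS,Zi} the absence of conjugate points is a hypothesis. Here it is part of the conclusion.

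The analytic results closest to ours are those of Ledrappier and Lim \cite{LL}, who describe the Green function at $\lambda_0$ in negative curvature. They build on Ancona \cite{An} and Hamenst\"adt \cite{Ha}, and on the work of Gou\"ezel and Lalley \cite{GL,Go} on random walks. We need such a description for arbitrary metrics. We obtain it by proving a Hardy inequality \emph{first} and inserting it in an Agmon estimate. The arguments taken from these and other papers are indicated where they are used. We know of no earlier Poincar\'e-Hardy inequality at the true bottom of the spectrum for these coverings, outside the symmetric case.

\subsection{Poincar\'e-Rellich inequalities} On $\hn$, $N\ge5$, it is also proved in \cite{BGG} that the form of $\Delta^2-\lambda_0^2$ dominates the weight $(N-1)^2/(8r^2)$, with a sharp constant. This leads to

\medskip
\noindent\textbf{Problem 2.} \emph{Does Problem 1 have an analogue for $(-\Delta)^m-\lambda_0^m$, $m\ge2$?}
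\medskip

Theorem \ref{rellich} shows that it does. The constant at infinity is exactly $m\lambda_0^{m-1}$ times the first order one, so it detects symmetric spaces as well.

Sections \ref{sH} and \ref{sR} contain the statements. In Section \ref{s4} we prove a first Hardy inequality, and in Section \ref{s5} we use it to study the Green function. Theorems \ref{main}, \ref{sharp}, \ref{rigid} and \ref{rellich} are proved in Sections \ref{s6}, \ref{s7}, \ref{s8} and \ref{s9} respectively.

\section{Poincar\'e-Hardy inequalities}\label{sH}

Throughout, $M_0$ is a closed connected Riemannian manifold of dimension $N\ge3$, and $M\to M_0$ is a connected normal Riemannian covering whose deck group $\Gamma$ is word hyperbolic and not virtually cyclic. We call $M$ a \emph{hyperbolic covering}. Since $\Gamma$ is not amenable, $\lambda_0>0$ by \cite{Br}. We write $|E|$ for the volume of $E$, $\lambda_1(\Omega)$ for the bottom of the Dirichlet spectrum of an open set $\Omega$, and $r=d(o,\cdot)$ for a pole $o\in M$.

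\begin{thm}\label{main}
Let $M$ be a hyperbolic covering. There is $c>0$ such that, for all $u\in C_c^\infty(M)$,
\begin{equation}\label{PH}
\int_M|\nabla u|^2-\lambda_0\int_M u^2\ge c\int_0^\infty\frac{u^*(V)^2}{\log^2(1+V^{1/N})}\,dV.
\end{equation}
\end{thm}

\begin{cor}\label{cor}
Let $2<p\le 2N/(N-2)$. There are $c,c_p>0$ such that, for every pole $o$, all $u\in C_c^\infty(M)$ and all nonempty open sets $\Omega$ of finite volume,
\[
Q(u)\ge c\int_M\frac{u^2}{r^2},\qquad Q(u)\ge c_p\|u\|_p^2,\qquad
\lambda_1(\Omega)\ge\lambda_0+\frac{c}{\log^2(1+|\Omega|^{1/N})}.
\]
\end{cor}

To compare the constants of different manifolds, set
\[
\varrho(V):=\frac{\log V}{2\sqrt{\lambda_0}}.
\]
On $\hn$, and for large $V$, this is the radius of the ball of volume $V$ up to a bounded error. We define the \emph{Poincar\'e-Hardy constant at infinity} and the \emph{Faber-Krahn constant at infinity} by
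\begin{align*}
\mathfrak h(M)&:=\sup\Big\{c:\ \text{for some }A>1,\ \ Q(u)\ge c\int_0^\infty\frac{u^*(V)^2}{\varrho(A+V)^2}\,dV\quad\forall u\in C_c^\infty(M)\Big\},\\
\mathfrak f(M)&:=\liminf_{V\to\infty}\ \varrho(V)^2\Big(\inf_{|\Omega|\le V}\lambda_1(\Omega)-\lambda_0\Big).
\end{align*}
Neither changes when the metric is multiplied by a constant.

\begin{thm}\label{sharp}
Every hyperbolic covering satisfies
\[
0<\mathfrak h(M)\le\frac14,\qquad 0<\mathfrak f(M)\le\pi^2.
\]
Moreover, let $A\ge0$ and let $K\subset M$ be compact. If $Q(u)\ge c\int_M u^2/(A+r)^2$ for all $u\in C_c^\infty(M\setminus K)$, then $c\le1/4$.
\end{thm}

In particular, the weights $r^{-2}$ and $\log^{-2}V$ cannot be replaced by weights of slower decay. For the equality case, recall that $\mathfrak i(M)=\inf\operatorname{area}(\partial\Omega)/|\Omega|$, taken over smooth bounded open sets, and that $\mathfrak v(M)=\lim_{R\to\infty}R^{-1}\log|B(o,R)|$.

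\begin{thm}\label{rigid}
Let $M_0$ be a closed aspherical manifold of dimension $N\ge3$ with word hyperbolic fundamental group, endowed with any Riemannian metric. Let $M$ be its universal covering. The following are equivalent:
\begin{itemize}
\item[(i)] $M$ is isometric to a rank one symmetric space of noncompact type;
\item[(ii)] $\mathfrak h(M)=1/4$;
\item[(iii)] $\mathfrak f(M)=\pi^2$;
\item[(iv)] $4\lambda_0=\mathfrak i(M)^2$;
\item[(v)] $4\lambda_0=\mathfrak v(M)^2$.
\end{itemize}
\end{thm}

\begin{rem}
Regard $\mathfrak h$ as a functional on the space of all Riemannian metrics on $M_0$. If $M_0$ carries a locally symmetric metric of negative curvature, then by Theorem \ref{rigid} and Mostow rigidity that metric is the only maximizer, up to isometry and scaling. On the Gromov-Thurston manifolds, which are negatively curved but carry no locally symmetric metric, every metric has $\mathfrak h<1/4$.
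\end{rem}

\begin{rem}
Asphericity is needed in Theorem \ref{rigid}. The product $\mathbb H^3\times\mathbb S^2$ is a hyperbolic covering satisfying (iv) and (v). It satisfies (ii) and (iii) too, by Step 1 of Section \ref{s8}.
\end{rem}

\begin{rem}
Statement (ii) concerns the rearrangement invariant constant. For the single weight $r^{-2}$ we prove that the best constant lies in $(0,1/4]$, and the upper bound is attained on $\hn$. We do not know whether this constant can equal $1/4$ for a contractible $M$ which is not symmetric.
\end{rem}

\section{Poincar\'e-Rellich inequalities}\label{sR}

For an integer $m\ge2$ let
\[
Q_m(u):=\int_M u\,(-\Delta)^mu-\lambda_0^m\int_Mu^2,
\]
and define $\mathfrak h_m(M)$ like $\mathfrak h(M)$, with $Q_m$ in place of $Q$.

\begin{thm}\label{rellich}
Let $M$ be a hyperbolic covering. Inequality \eqref{PH} and the first two inequalities of Corollary \ref{cor} hold for $Q_m$, and
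\[
\mathfrak h_m(M)=m\lambda_0^{m-1}\,\mathfrak h(M).
\]
The inequality $Q_m(u)\ge c\int_Mu^2/r^2$ fails for $c>m\lambda_0^{m-1}/4$. If $N\ge5$ there is $c>0$ such that
\begin{equation}\label{PR}
\int_M(\Delta u)^2-\lambda_0^2\int_Mu^2\ge c\int_M\Big(\frac1{r^2}+\frac1{r^4}\Big)u^2\qquad\forall u\in C_c^\infty(M).
\end{equation}
\end{thm}

\begin{rem}
For $m=2$ the threshold is $\lambda_0/2$, which on $\hn$ is the constant $(N-1)^2/8$ of \cite{BGG}. In the setting of Theorem \ref{rigid}, one has $\mathfrak h_2(M)=\lambda_0/2$ if and only if $M$ is symmetric.
\end{rem}

\section{A first Poincar\'e-Hardy inequality}\label{s4}

\subsection{Preliminaries} The letters $c,C$ denote positive constants which may change from line to line. They never depend on the spectral parameter $\lambda\in[0,\lambda_0]$. Let $D_0$ be the diameter of $M_0$. For a $\Gamma$-invariant function $K$ on $M\times M$ we write $K(\gamma)=K(o,\gamma o)$, and we set $|\gamma|=d(o,\gamma o)$.

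The manifold $M$ is a proper Gromov hyperbolic space; see \cite[Ch.~III.H]{BH} for the basic theory. Thus, for some $\delta>0$, the product $(x|y)_w=\frac12\big(d(x,w)+d(y,w)-d(x,y)\big)$ satisfies
\begin{equation}\label{four}
(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta.
\end{equation}
The distance from $w$ to a minimizing geodesic $[x,y]$ is $(x|y)_w+O(1)$, and geodesic triangles are uniformly close to tripods. Since $\Gamma$ is non-elementary, it acts minimally on $\partial M=\partial\Gamma$, and it contains three loxodromic elements with disjoint sets of fixed points.

By cocompactness, Harnack's inequality and the local elliptic estimates are uniform on $M$. So if $h>0$ satisfies $(\Delta+\lambda)h=0$ in $B(x,s)$, then
\begin{equation}\label{grad}
|\nabla^j\log h|(x)\le C_{j,s},\qquad j\ge1.
\end{equation}
By a \emph{solution} we mean a solution of $(\Delta+\lambda_0)h=0$. If $h$ is a positive solution in an open set and $\phi$ is Lipschitz with compact support there, then
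\begin{equation}\label{gs}
Q(h\phi)=\int_Mh^2|\nabla\phi|^2.
\end{equation}

For $\lambda<\lambda_0$ let $G_\lambda$ be the kernel of $(-\Delta-\lambda)^{-1}$. Let $G=G_{\lambda_0}$ be its increasing limit as $\lambda\uparrow\lambda_0$. The Cauchy-Schwarz inequality for the form of $-\Delta-\lambda$ gives in the limit
\begin{equation}\label{dual}
\Big(\int_M|u|f\Big)^2\le Q(u)\,\mathcal G(f),\qquad \mathcal G(f):=\iint G(x,y)f(x)f(y)\,dx\,dy,
\end{equation}
for $u\in H^1(M)$ and $f\ge0$ with $\mathcal G(f)<\infty$. It is convenient to remove the singularity by setting
\[
g_\lambda:=\min\{G_\lambda,1\},\qquad g:=g_{\lambda_0}.
\]
The next lemma is standard. Its first assertion goes back to Guivarc'h, see \cite[Section 2]{LL}.

\begin{lem}\label{basic}
The function $G$ is finite off the diagonal. Moreover:
\begin{itemize}
\item[(a)] $\log g_\lambda$ vanishes on the diagonal and is Lipschitz, uniformly in $\lambda$;
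\item[(b)] $g_\lambda(x,y)\ge c\,g_\lambda(x,z)g_\lambda(z,y)$, and $h(x)\ge c\,g(x,z)h(z)$ for every nonnegative solution $h$ on $M$;
\item[(c)] $G\le Cg+Cd^{2-N}\mathbf 1_{\{d\le1\}}$.
\end{itemize}
\end{lem}

\begin{proof}
If $G\equiv\infty$, there is exactly one positive solution $h$ on $M$, up to a factor (see \cite{Su}). Then $\nabla\log h$ is $\Gamma$-invariant, and the diffusion operator $\phi\mapsto h^{-1}(\Delta+\lambda_0)(h\phi)$ descends to $M_0$. Its adjoint annihilates a positive function $m$ on $M_0$, which means that $m/h$ is a positive solution. By uniqueness $h^2$ is a multiple of $m$. So $h$ descends to $M_0$, and integration gives $\lambda_0=0$, a contradiction.

Since $G_0\le G_\lambda\le G$, the function $G_\lambda$ is uniformly comparable to $d^{2-N}$ at bounded distances. Together with \eqref{grad} this gives (a). By exhaustion and the maximum principle, a positive supersolution $h$ of $-\Delta-\lambda$ satisfies
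\[
h(x)\ge c\,G_\lambda(x,z)\min_{\partial B(z,1)}h\qquad\text{if }d(x,z)\ge1.
\]
We apply this to $h=G_\lambda(\cdot,y)$ and to positive solutions, and use (a) and \eqref{grad} when $d(x,z)\le1$. This proves (b). If $d(x,y)=1$ and $d(x,z)\ge3$, the same inequality gives $C\ge G(x,y)\ge c\,G(x,z)^2$, and (c) follows.
\end{proof}

\subsection{The Green function on shells} A \emph{gauge} is a symmetric, $\Gamma$-invariant Lipschitz function $\rho:M\times M\to[0,\infty)$ which vanishes on the diagonal and satisfies $\rho\ge c\,d-C$ and
\[
|\rho(x,y)-\rho(x,z)-\rho(z,y)|\le C_D\qquad\text{whenever }(x|y)_z\le D.
\]
The distance is a gauge. Along a geodesic a gauge grows at a definite rate, up to bounded errors. Therefore, for all $x,y,t$,
\begin{equation}\label{diam}
\operatorname{diam}\{z:\ (x|y)_z\le D,\ |\rho(x,z)-t|\le D\}\le C_D.
\end{equation}
The following bound appears, for distance functions, in \cite{Ha} and \cite{Go}. We use the concatenation argument of \cite{Go}.

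\begin{lem}\label{upper}
For every gauge $\rho$ there is $C$ such that $\sum_{t\le\rho(\gamma)\le t+1}g(\gamma)^2\le C$ for all $t$.
\end{lem}

\begin{proof}
High powers of three independent loxodromic elements provide $f_1,f_2,f_3\in\Gamma$ and $D$ such that
\[
(f_io|f_jo)_o\le D,\quad(f_i^{-1}o|f_j^{-1}o)_o\le D\quad(i\ne j),\qquad|f_i|>2D+3\delta.
\]
Let $\alpha,\beta\in\Gamma$. By \eqref{four}, each of the inequalities $(\alpha^{-1}o|f_io)_o\le D+\delta$ and $(f_i^{-1}o|\beta o)_o\le D+\delta$ fails for at most one $i$. Choose $f=f_i$ satisfying both. Then $(fo|f\beta o)_o>D+2\delta$, so $(\alpha^{-1}o|f\beta o)_o\le D+2\delta$ by \eqref{four}. In other words, $\gamma=\alpha f\beta$ satisfies $(o|\gamma o)_{\alpha o}\le D+2\delta$.

Suppose that $\rho(\alpha),\rho(\beta)\in[t,t+1]$. Then $\rho(\gamma)=2t+O(1)$, and $g_\lambda(\gamma)\ge c\,g_\lambda(\alpha)g_\lambda(\beta)$ by Lemma \ref{basic}. By \eqref{diam}, each $\gamma$ comes from a bounded number of pairs. Hence
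\[
a_\lambda:=\sup_t\sum_{t\le\rho(\gamma)\le t+1}g_\lambda(\gamma)^2\qquad\text{satisfies}\qquad a_\lambda^2\le Ca_\lambda.
\]
For $\lambda<\lambda_0$ we have $g_\lambda(o,\cdot)\in L^2(M)$, so $a_\lambda$ is finite and $a_\lambda\le C$. Now let $\lambda\uparrow\lambda_0$.
\end{proof}

Put $S_n=\{\gamma:n\le|\gamma|<n+1\}$ and $\sigma_k=\sum_{k-2\le|\gamma|\le k+2}g(\gamma)^2$. The next estimate is Haagerup's argument \cite{Haa}, in its version for hyperbolic groups \cite{dlH}.

\begin{lem}\label{block}
The matrix $\big(g(\alpha^{-1}\beta)\big)_{\alpha\in S_m,\,\beta\in S_n}$ has $\ell^2$ operator norm at most $C\sum_{j=0}^{\min\{m,n\}}\sigma_{m+n-2j}^{1/2}$.
\end{lem}

\begin{proof}
Fix $j$ and keep only the entries with $j\le(\alpha o|\beta o)_o<j+1$. For $\alpha\in S_m\cup S_n$ choose $p(\alpha)\in\Gamma$ with $p(\alpha)o$ within $D_0$ of the point of $[o,\alpha o]$ at distance $j$ from $o$. For the entries kept, $d(p(\alpha)o,p(\beta)o)\le C$. So the matrix splits into blocks $\{p(\alpha)=p,\ p(\beta)=p'\}$, with a bounded number of nonzero blocks in each row and column.

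In one block, $\gamma=\alpha^{-1}\beta$ has length within $2$ of $m+n-2j$. The point $\alpha^{-1}po$ lies at bounded distance from $[o,\gamma o]$ and at distance $m-j+O(1)$ from $o$. Hence each $\gamma$ occurs a bounded number of times in the block, whose Hilbert-Schmidt norm is therefore at most $C\sigma_{m+n-2j}^{1/2}$.
\end{proof}

We shall use twice the dual form of the discrete Hardy inequality:
\begin{equation}\label{copson}
\sum_{m,n\ge0}(1+\min\{m,n\})\,c_mc_n=\sum_{j\ge0}\Big(\sum_{n\ge j}c_n\Big)^2\le4\sum_{n\ge0}(1+n)^2c_n^2.
\end{equation}

\begin{prop}\label{weak}
There is $c_0>0$ such that, for all $w\in M$ and $u\in H^1(M)$,
\[
Q(u)\ge c_0\int_M\frac{u^2}{(1+d(w,\cdot))^2}.
\]
\end{prop}

\begin{proof}
By cocompactness we may take $w=o$. Let $\mathcal F$ be a bounded fundamental domain and let $f\ge0$. Denote by $c_n$ the $\ell^2(S_n)$-norm of $\gamma\mapsto\int_{\gamma\mathcal F}f$. Lemmas \ref{basic}, \ref{upper} and \ref{block}, together with \eqref{copson}, give
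\[
\mathcal G(f)\le C\int_Mf^2+C\sum_{m,n}(1+\min\{m,n\})\,c_mc_n\le C\int_M(1+r)^2f^2.
\]
Now take $f=|u|/(1+r)^2$ in \eqref{dual}.
\end{proof}

\section{The Green function at the bottom of the spectrum}\label{s5}

For universal coverings of negatively curved manifolds, Propositions \ref{ancona}, \ref{gauge} and \ref{martin} below are contained in \cite{LL}. We deduce them for all hyperbolic coverings from Proposition \ref{weak}. The first step uses Agmon's method \cite{Ag}.

\begin{lem}\label{agmon}
There are $\eps,R_0>0$ with the following property. Suppose that $R\ge R_0$, that $(x|y)_w\le2\delta$, and that $d(w,x),d(w,y)\in[2R,100R]$. Then for $\lambda<\lambda_0$ the Dirichlet Green function of $\Omega=M\setminus\overline B(w,R)$ satisfies
\[
G_\lambda^\Omega(x,y)\le CR\exp(-c\,e^{\eps R}).
\]
\end{lem}

\begin{proof}
We may assume that $x,y$ lie in the same component of $\Omega$. In this proof $r=d(w,\cdot)$. Choose $\eps$ with $e^{4\eps\delta}\le2$ and put $\theta(z,z')=e^{-2\eps(z|z')_w}$. Every chain of points satisfies
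\[
\theta(z_0,z_n)\le2\sum_{i<n}\theta(z_i,z_{i+1}).
\]
This familiar fact follows by induction: remove a link such that the parts before and after it each carry at most half of the sum, and apply \eqref{four} twice. Cut a path from $x$ to $y$ in $\Omega$ into arcs of length between $1/2$ and $1$. We obtain
\[
e^{-4\eps\delta}\le C\int e^{-2\eps r}\,ds\le Ce^{-\eps R}\int\frac{ds}{1+r}.
\]
Hence the inner distance $\tau$ of $\Omega$ for the length element $ds/(1+r)$ satisfies $\tau(x,y)\ge c\,e^{\eps R}$.

Let $\phi=\frac12\sqrt{c_0}\min\{\tau(x,\cdot),\tau(x,y)\}$ and $v=G_\lambda^\Omega(x,\cdot)$. Let $\eta$ be a Lipschitz cutoff which vanishes on $B(x,1/2)$ and equals $1$ outside $B(x,1)$. Then $U=e^\phi\eta v\in H_0^1(\Omega)$. Testing the equation for $v$ with $e^{2\phi}\eta^2v$ gives
\[
Q(U)\le\int|\nabla U|^2-\lambda\int U^2=\int v^2|\nabla(e^\phi\eta)|^2\le\frac{c_0}2\int\frac{U^2}{(1+r)^2}+C.
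\]
By Proposition \ref{weak}, $\int U^2/(1+r)^2\le C$. Harnack's inequality near $y$ now gives $v(y)\le CRe^{-\phi(y)}$.
\end{proof}

\begin{prop}\label{ancona}
If $(x|y)_z\le D$, then $g(x,y)\le C_D\,g(x,z)g(z,y)$.
\end{prop}

\begin{proof}
We follow the iteration of \cite{GL}. By Lemma \ref{basic}(a) we may assume that $x=\sigma(-s)$, $z=\sigma(0)$, $y=\sigma(t)$ for a minimizing geodesic $\sigma$, with $s,t\ge10$. Let $B_a=\overline B(\sigma(a),|a|/10)$. For $\lambda<\lambda_0$, $10\le a\le s$ and $10\le b\le t$, set
\[
K(a,b)=\sup\Big\{\frac{G_\lambda(x',y')}{G_\lambda(x',z)G_\lambda(z,y')}:\ x'\in B_{-a},\ y'\in B_b\Big\}.
\]
Suppose that $a\ge b$ and $a\ge a_0$, where $a_0$ is a large constant. Let $w=\sigma(-a/2)$ and $\Omega=M\setminus B_{-a/2}$. For $x',y'$ as above, the products $(\sigma(-a)|x')_w$ and $(y'|\sigma(b))_w$ are at least $2a/5$. So $(x'|y')_w\le2\delta$ by \eqref{four}, and Lemma \ref{agmon} applies with $R=a/20$.

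By balayage there is a positive measure $\pi$ on $\partial B_{-a/2}$ such that
\[
G_\lambda(x',\cdot)=G_\lambda^\Omega(x',\cdot)+\int G_\lambda(\zeta,\cdot)\,d\pi(\zeta)\qquad\text{in }\Omega.
\]
Evaluating at $y'$ and at $z$, we find
\[
G_\lambda(x',y')\le G_\lambda^\Omega(x',y')+K(a/2,b)\,G_\lambda(x',z)G_\lambda(z,y').
\]
Since $G_\lambda(x',z)G_\lambda(z,y')\ge e^{-Ca}$, it follows that
\[
K(a,b)\le K(a/2,b)+C\exp\big(Ca-c\,e^{\eps a/20}\big).
\]
The symmetric estimate holds when $b\ge a$. Start from $(s,t)$ and halve the larger entry until both are less than $a_0$, where $K\le C$. Each entry runs through a dyadic sequence, so the errors have a bounded sum. Thus $K(s,t)\le C$, and we let $\lambda\uparrow\lambda_0$.
\end{proof}

\begin{prop}\label{gauge}
The function $\ell:=-\log g$ is a gauge. Moreover, for all $z\in M$ and $t\ge0$,
\begin{equation}\label{vol}
|\{y:\ell(z,y)\le t\}|\le Ce^{2t}.
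\end{equation}
\end{prop}

\begin{proof}
Almost additivity follows from Lemma \ref{basic}(b) and Proposition \ref{ancona}. Because of it, the bound $\ell\ge c\,d-C$ holds as soon as $g(o,x)\to0$ as $x\to\infty$. Let $d(o,x)=2n$ be large, let $v=G(x,\cdot)$, and let $z_j$ be the point of $[o,x]$ at distance $j$ from $o$. For $y\in B(o,n)$ and $j=\lfloor(x|y)_o\rfloor$, Proposition \ref{ancona} gives $v(y)\le Cg(z_j,y)$. By Lemma \ref{upper} for the distance,
\[
\int_{B(o,R)}v^2\le C\sum_{j\le R}\int_{B(z_j,2R)}g(z_j,\cdot)^2\le CR^2,\qquad1\le R\le n.
\]
Let $\chi=\min\{1,(1-\log r/\log n)_+\}$. Proposition \ref{weak} and \eqref{gs} yield
\[
c\,v(o)^2\le Q(v\chi)=\int v^2|\nabla\chi|^2\le C/\log n.
\]
So $\ell$ is a gauge. Lemma \ref{upper} for $\ell$ then gives \eqref{vol}.
\end{proof}

\begin{prop}\label{martin}
As $y\to\xi\in\partial M$, the quotient $G(\cdot,y)/G(o,y)$ converges in $C^\infty_{\rm loc}(M)$ to a positive solution $k_\xi$. The map $\xi\mapsto k_\xi$ is continuous, and $k_{\gamma\xi}\circ\gamma$ is a multiple of $k_\xi$. If $k_\xi(x_j)\to\infty$, then $x_j\to\xi$.
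\end{prop}

\begin{proof}
Subsequential limits exist by \eqref{grad}. Let $k$ be one of them, and let $z$ run along a ray from $o$ to $\xi$. Fix $x$. When $z$ is far enough, $\limsup_{y\to\xi}(x|y)_z\le C$, so $k(x)\le Cg(x,z)k(z)$ with $C$ independent of $x$. By Lemma \ref{basic}(b), every nonnegative solution $h$ satisfies
\[
\inf_M h/k\ge c\limsup_{z\to\xi}h(z)/k(z).
\]
Let $k'$ be another limit, and take $h=k'-(\inf k'/k)\,k$. We find that $k'/k$ tends to its infimum along the ray. In the same way $k/k'$ tends to its infimum. So $k'/k$ is constant, and $k'=k$. This proves convergence, and continuity and equivariance follow. Finally, if $x$ stays outside a neighborhood of $\xi$, then $(x|y)_o$ stays bounded as $y\to\xi$. Hence $k_\xi(x)\le Cg(x,o)\le C$.
\end{proof}

\begin{prop}\label{lower}
For every gauge $\rho$ there are $L,c>0$ such that
\[
b(t):=\sum_{t\le\rho(\gamma)\le t+L}g(\gamma)^2\ge c\qquad\text{for all }t\ge0.
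\]
\end{prop}

\begin{proof}
If $L$ is large and $\rho(\gamma)\ge t+L$, then $[o,\gamma o]$ passes within $D_0$ of a point $\alpha o$ with $t\le\rho(\alpha)\le t+L$. The element $\beta=\alpha^{-1}\gamma$ satisfies $\rho(\beta)=\rho(\gamma)-t+O(1)$, and $g(\gamma)\le Cg(\alpha)g(\beta)$ by Proposition \ref{ancona}. So the bounded function $\bar b(s)=\sup_{s'\ge s}b(s')$ satisfies
\[
\bar b(s+t+C_1)\le C_1\,b(t)\,\bar b(s),\qquad s,t\ge0.
\]
Suppose that $C_1b(t)<1$ for some $t$. Then $\bar b$ decays exponentially, and so does $\sigma_k$. The norm in Lemma \ref{block} is then at most $Ce^{-c|m-n|}$. As in Proposition \ref{weak} we get $\mathcal G(f)\le C\|f\|_2^2$, and \eqref{dual} gives $Q(u)\ge c\|u\|_2^2$. This contradicts the definition of $\lambda_0$.
\end{proof}

\section{Proof of Theorem \ref{main} and of Corollary \ref{cor}}\label{s6}

We first estimate $G$ on pairs of sets. The counting argument is modeled on the one for trees in \cite{NT}, with $\ell$ in the role of the distance.

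\begin{lem}\label{sets}
Let $E,F\subset M$ be measurable with $|E|\le|F|<\infty$. Then
\[
\int_E\int_FG\le
\begin{cases}
C\,|E|^{1/2}|F|^{1/2}(1+\log|E|)&\text{if }|E|\ge1,\\
C\,|E|\,|F|^{2/N}&\text{if }|F|\le1.
\end{cases}
\]
\end{lem}

\begin{proof}
The second bound follows from $G\le C\max\{d^{2-N},1\}$. For the first, by Lemma \ref{basic}(c) it is enough to treat $g$. Choose $D$ such that for all $x,y$ there is a point $z$ with
\[
(o|x)_z\le D,\qquad(o|y)_z\le D,\qquad(x|y)_z\le D.
\]
For integers $a,b\ge0$, let $P_{a,b}$ be the closed set of pairs $(x,y)$ admitting such a $z$ with $\ell(x,z)\in[a,a+1]$ and $\ell(z,y)\in[b,b+1]$. These sets cover $M\times M$, and $g\le Ce^{-a-b}$ on $P_{a,b}$ by Proposition \ref{ancona}.

Given $x$, the point $z$ is confined to a set of bounded diameter, by \eqref{diam}. By \eqref{vol}, $y$ is then confined to a set of volume at most $Ce^{2b}$. The same holds with the roles of $x$ and $y$ exchanged. Therefore
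\[
\int_E\int_Fg\le C\sum_{a,b\ge0}e^{-a-b}\min\big\{e^{2b}|E|,\ e^{2a}|F|,\ |E||F|\big\}.
\]
Put $a'=a-\frac12\log|E|$ and $b'=b-\frac12\log|F|$. The general term equals
\[
|E|^{1/2}|F|^{1/2}\min\{e^{-|a'-b'|},e^{-a'-b'}\}.
\]
The sum of the minimum over $b$ is at most $C$ if $a'<0$, and at most $Ce^{-a'}$ if $a'\ge0$. Summing over $a$ proves the claim.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.} Let $R(V)=\log(1+V^{1/N})$ and $R_j=R(2^j)$ for $j\in\mathbb Z$. Then $R_j$ is comparable to $1+j$ for $j\ge0$, and to $2^{j/N}$ for $j<0$. Choose disjoint sets $E_j$ with $|E_j|=2^j$ on which $|u|\ge u^*(2^{j+1})$, and set
\[
c_j=2^{j/2}R_j^{-2}u^*(2^{j+1}),\qquad f=\sum_jc_j2^{-j/2}\mathbf 1_{E_j},\qquad S=\sum_jR_j^2c_j^2.
\]
The sum $S$ is finite, since $N\ge3$ and $u$ is bounded with compact support. We also have $S\le\int|u|f$ and $\int_0^\infty(u^*/R)^2\,dV\le CS$.

Write $f=f_1+f_2$, where $f_1$ collects the terms with $j\ge0$. The form $\mathcal G$ is nonnegative, so $\mathcal G(f)\le2\mathcal G(f_1)+2\mathcal G(f_2)$. Lemma \ref{sets} and \eqref{copson} give $\mathcal G(f_1)\le CS$. Lemma \ref{sets} and Young's inequality give
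\[
\mathcal G(f_2)\le C\sum_{i,j<0}2^{-|i-j|(\frac12-\frac1N)}\,R_ic_i\,R_jc_j\le CS.
\]
Hence $S^2\le C\,S\,Q(u)$ by \eqref{dual}, and \eqref{PH} follows.\qed

\medskip
\noindent\emph{Proof of Corollary \ref{cor}.} Volume comparison gives $R(|B(o,s)|)\le Cs$ for all $s>0$. So the decreasing rearrangement of $r^{-2}$ is at most $CR^{-2}$, and the first inequality follows from the Hardy-Littlewood inequality. The second follows from $R(V)^2\le C_pV^{1-2/p}$ and the Lorentz embedding $\|u\|_p^2\le C\int_0^\infty u^*(V)^2V^{2/p-1}\,dV$. The third holds because $u^*$ vanishes beyond $|\Omega|$ when $u\in C_c^\infty(\Omega)$.\qed

\section{Optimal constants: proof of Theorem \ref{sharp}}\label{s7}

From now on $G$ and $\ell$ stand for $G(o,\cdot)$ and $\ell(o,\cdot)$. Outside a compact set we have $G=e^{-\ell}$. There we define
\[
\psi:=|\nabla\ell|^2-\lambda_0.
\]
Both $\psi$ and $\nabla\psi$ are bounded, by \eqref{grad}, and the equation for $G$ reads
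\begin{equation}\label{div}
\operatorname{div}(G^2\nabla\ell)=-G^2\psi.
\end{equation}
Similarly we set $\psi_\xi:=|\nabla\log k_\xi|^2-\lambda_0$. The equality cases are governed by the eikonal condition
\begin{equation}\tag{E}\label{E}
\psi_\xi\equiv0\qquad\text{for all }\xi\in\partial M.
\end{equation}

\begin{lem}\label{alt}
If \eqref{E} fails, there are $R>D_0$ and $\eta>0$ such that $\int_{B(\gamma o,R)}\psi_\xi^2\ge\eta$ for all $\gamma$ and $\xi$, and $\int_{B(\gamma o,R)}\psi^2\ge\eta$ for all but finitely many $\gamma$.
\end{lem}

\begin{proof}
The set of $\xi$ with $\psi_\xi\equiv0$ is closed and $\Gamma$-invariant, so it is empty by minimality. By compactness there are $R,\eta$ with $\int_{B(o,R)}\psi_\xi^2\ge2\eta$ for all $\xi$. Now $\psi_\xi\circ\gamma=\psi_{\gamma^{-1}\xi}$, and $\psi\circ\gamma\to\psi_\xi$ locally uniformly when $\gamma^{-1}o\to\xi$. Both claims follow.
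\end{proof}

On $\hn$ one would use test functions of the form $G\,F(\ell)$. When \eqref{E} fails, a correction in the direction of $\psi$ lowers their energy by a fixed factor.

\begin{lem}\label{test}
There are $\eps\in[0,1]$, $\kappa\in(0,1]$ and $t_0,L,C>0$, with $\kappa<1$ if \eqref{E} fails, such that the following holds. For $F\in C_c^\infty((t_0,\infty))$, the function $u_F=G\,\big(F(\ell)-\eps\psi F'(\ell)\big)$ satisfies
\[
Q(u_F)\le\kappa\lambda_0\int G^2F'(\ell)^2+C\int G^2E_F(\ell),
\]
where $E_F(t)=\sup_{|s-t|\le L}|F''(s)|\big(|F'(s)|+|F''(s)|\big)$.
\end{lem}

\begin{proof}
Let $\omega=F'(\ell)^2$, and write $\simeq$ for equality up to a bounded multiple of $\int G^2E_F(\ell)$. By \eqref{gs},
\[
Q(u_F)\simeq\int G^2\omega\,|\nabla\ell-\eps\nabla\psi|^2=\int G^2\omega\,\big(\lambda_0+\psi-2\eps\nabla\ell\cdot\nabla\psi+\eps^2|\nabla\psi|^2\big).
\]
Testing \eqref{div} with $\omega$ and with $\omega\psi$ gives
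\[
\int G^2\omega\psi\simeq0,\qquad\int G^2\omega\,\nabla\ell\cdot\nabla\psi\simeq\int G^2\omega\psi^2.
\]
Hence
\begin{equation}\label{gain}
Q(u_F)\le(\lambda_0+C\eps^2)\int G^2\omega-2\eps\int G^2\omega\psi^2+C\int G^2E_F(\ell).
\end{equation}
If \eqref{E} holds, take $\eps=0$ and $\kappa=1$.

Otherwise consider the balls $B=B(\gamma o,R)$ of Lemma \ref{alt}. Choose $t_0$ so large that $\omega$ vanishes on the exceptional ones and on those near $o$. Choose $L$ larger than the oscillation of $\ell$ on any of the balls. On each remaining ball $G$ is constant up to a bounded factor, and the oscillation of $\omega$ is at most $C\inf_BE_F(\ell)$. Thus
\[
\int_BG^2\omega\psi^2\ge c\int_BG^2\omega-C\int_BG^2E_F(\ell).
\]
The balls cover $M$ with bounded overlap. We sum over them, insert the result in \eqref{gain}, and take $\eps$ small.
\end{proof}

\noindent\emph{Proof of Theorem \ref{sharp}.} The constants $\mathfrak h$ and $\mathfrak f$ are positive by Theorem \ref{main} and Corollary \ref{cor}. We shall prove that
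\begin{equation}\label{kappa}
\mathfrak h(M)\le\kappa/4,\qquad\mathfrak f(M)\le\kappa\pi^2.
\end{equation}
Let $\rho$ be either $r$ or $\ell$. By Lemma \ref{upper} and Proposition \ref{lower}, for some $L'$ and all large $t$,
\begin{equation}\label{shell}
c\le\int_{\{t\le\rho\le t+L'\}}G^2\le C.
\end{equation}

\emph{Step 1: the Hardy constants.} Fix $0\ne\chi\in C_c^\infty((1,2))$. For large $T$ let $F(t)=\sqrt t\,\chi(T^{-1}\log t)$. On its support $F'(t)^2=F(t)^2/(4t^2)+O(1/(Tt))$, and $E_F(t)=O(t^{-2})$. By \eqref{shell},
\[
J_T:=\int G^2\frac{F(\rho)^2}{\rho^2}\ge cT,\qquad\int G^2F'(\rho)^2=\frac14J_T+O(1).
\]
First take $\rho=r$ and $u=GF(r)$. This function is Lipschitz, and its support is compact and disjoint from $K$ for large $T$. We have $Q(u)=J_T/4+O(1)$ and $\int u^2/(A+r)^2=J_T+O(1)$. Letting $T\to\infty$ proves the last assertion of the theorem.

Next take $\rho=\ell$ and $u=u_F$. Lemma \ref{test} gives $Q(u)\le\kappa\lambda_0J_T/4+O(1)$. Fix $A>1$. By \eqref{vol} there is $C_A$ such that the decreasing rearrangement of $\lambda_0/(\ell+C_A)^2$ is at most $\varrho(A+V)^{-2}$. The Hardy-Littlewood inequality yields
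\[
\int_0^\infty\frac{u^*(V)^2}{\varrho(A+V)^2}\,dV\ge\lambda_0\int\frac{u^2}{(\ell+C_A)^2}=\lambda_0J_T+O(1).
\]
Hence $\mathfrak h\le\kappa/4$.

\emph{Step 2: the Faber-Krahn constant.} Let $\mu>\pi^2$, and choose $f\in C_c^\infty((0,1))$ such that $H=f'^2-\mu f^2$ has negative integral. For fixed large $T_1$ and $T_2\to\infty$, Fubini's theorem and \eqref{shell} give
\[
\int_{T_1}^{T_2}\Big(\int G^2H(\ell/T)\Big)\frac{dT}{T^2}=\Big(\int_0^1H\Big)\int_{\{T_1\le\ell\le T_2\}}\frac{G^2}\ell+O(1)\longrightarrow-\infty.
\]
So there are arbitrarily large $T$ with $\int G^2H(\ell/T)<0$. For these $T$ let $F(t)=f(t/T)$ and $I_T=\int G^2F(\ell)^2\ge cT$. Since $E_F=O(T^{-3})$, we get
\[
Q(u_F)\le\kappa\lambda_0\mu T^{-2}I_T+O(T^{-2}),\qquad\int u_F^2=I_T+O(1).
\]
The function $u_F$ is supported in $\{\ell<T\}$. By \eqref{vol} this set has volume at most $V=Ce^{2T}$, and $\varrho(V)=T/\sqrt{\lambda_0}+O(1)$. Therefore $\mathfrak f\le\kappa\mu$, and \eqref{kappa} is proved.\qed

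\section{Proof of Theorem \ref{rigid}}\label{s8}

We use two published results.
\begin{itemize}
\item[(A)] (Bestvina and Mess \cite{BM}.) For a word hyperbolic group $\Gamma$ and $n\ge2$, the \v Cech cohomology group $\check H^{n-1}(\partial\Gamma;\mathbb Z)$ is isomorphic to $H^n(\Gamma;\mathbb Z\Gamma)$.
\item[(B)] (Zimmer \cite{Zi}, building on \cite{FL,BFL,BCG}.) Let $M_0$ be a closed manifold of dimension at least $3$, without conjugate points and with word hyperbolic fundamental group. Suppose it is asymptotically harmonic, that is, the Busemann functions of its universal covering are $C^2$ and all have the same constant Laplacian. Then $M_0$ is a rank one locally symmetric space of noncompact type.
\end{itemize}
On a rank one symmetric space of noncompact type, a Busemann function $b$ satisfies $|\nabla b|=1$ and $\Delta b=\mathfrak v$. The divergence theorem gives $\mathfrak i\ge\mathfrak v$. By \eqref{chain}, (i) implies (iv) and (v). The remaining implications are proved in three steps.

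\medskip
\emph{Step 1: {\rm(iv)} implies {\rm(ii)} and {\rm(iii)}.} Let $h=2\sqrt{\lambda_0}=\mathfrak i(M)$. The coarea formula gives the P\'olya-Szeg\H o inequality for the linear isoperimetric profile (see \cite[Ch.~2]{Ma}):
\[
\int_M|\nabla u|^2\ge\int_0^\infty\big(hV\,(u^*)'(V)\big)^2\,dV.
\]
Put $V=e^{ht}$, that is $t=\varrho(V)$, and $\phi(t)=\sqrt V\,u^*(V)$. The right-hand side equals $h\int_{\mathbb R}(\phi'-h\phi/2)^2\,dt$, and $(u^*)^2\,dV=h\phi^2\,dt$. This proves the first of the estimates
\begin{equation}\label{oned}
h\int_{\mathbb R}\phi'^2\,dt\le Q(u),\qquad\phi(0)^2\le\int_0^1(u^*)^2\,dV\le CQ(u).
\end{equation}
The second comes from Theorem \ref{main}. For $a>0$, expanding $\int_0^\infty\big(\phi'-\frac{\phi}{2(t+a)}\big)^2dt\ge0$ gives
\[
\int_1^\infty\frac{u^*(V)^2}{(\varrho(V)+a)^2}\,dV\le4h\int_0^\infty\phi'^2\,dt+\frac{2h}a\,\phi(0)^2\le\Big(4+\frac Ca\Big)Q(u).
\]
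Consequently
\[
\int_0^\infty\frac{u^*(V)^2}{\varrho(A+V)^2}\,dV\le\Big[\Big(1+\frac a{\varrho(A)}\Big)^2\Big(4+\frac Ca\Big)+\frac C{\varrho(A)^2}\Big]Q(u).
\]
Letting $A\to\infty$ and then $a\to\infty$, we get $\mathfrak h\ge1/4$.

Now suppose that the support of $u$ has volume at most $V$, and that $T=\varrho(V)>0$. Then $\phi$ vanishes on $[T,\infty)$. Wirtinger's inequality for $\phi(t)-\phi(0)(1-t/T)$ gives
\[
\|\phi\|_{L^2(0,T)}\le\frac T\pi\|\phi'\|_{L^2(0,T)}+\sqrt T\,\phi(0).
\]
By \eqref{oned}, $\|u\|_2^2\le\big((T/\pi+C\sqrt T)^2+C\big)Q(u)$. So $\mathfrak f\ge\pi^2$. The opposite inequalities are in Theorem \ref{sharp}.

\medskip
\emph{Step 2: each of {\rm(ii)}, {\rm(iii)}, {\rm(v)} implies \eqref{E}.} For (ii) and (iii) this follows from \eqref{kappa} and Lemma \ref{test}. Assume (v) and fix $\xi\in\partial M$. For $s>\sqrt{\lambda_0}$ the function $u=e^{-sr}$ belongs to $H^1(M)$. By \eqref{gs} and density,
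\[
(s^2-\lambda_0)\int u^2=Q(u)=\int|\nabla u-u\nabla\log k_\xi|^2\ge\int u^2\big(s-|\nabla\log k_\xi|\big)^2.
\]
Thus $\int u^2\psi_\xi^2=o\big(\int u^2\big)$ as $s\downarrow\sqrt{\lambda_0}$. If \eqref{E} failed, Lemma \ref{alt} and the uniform Lipschitz bound for $\log u$ would give $\int u^2\psi_\xi^2\ge c\int u^2$, a contradiction.

\medskip
\emph{Step 3: \eqref{E} implies {\rm(i)}.} The smooth functions $b_\xi=-\lambda_0^{-1/2}\log k_\xi$ satisfy
\[
|\nabla b_\xi|=1,\qquad\Delta b_\xi=2\sqrt{\lambda_0}.
\]
Along an integral curve of $-\nabla b_\xi$ the $1$-Lipschitz function $b_\xi$ decreases at unit rate. So the curve is a complete minimizing geodesic. Since $k_\xi\to\infty$ along it, its forward endpoint is $\xi$, by Proposition \ref{martin}. Hence, for each $x\in M$, the continuous map
\[
\Phi_x:\partial M\to S_xM\cong\mathbb S^{N-1},\qquad\Phi_x(\xi)=-\nabla b_\xi(x),
\]
is injective. It is therefore a homeomorphism onto a compact subset of the unit tangent sphere.

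Since $M$ is contractible, (A) gives
\[
\check H^{N-1}(\partial M;\mathbb Z)\cong H^N(\Gamma;\mathbb Z\Gamma)\cong H^N_c(M;\mathbb Z)\cong\mathbb Z.
\]
By Alexander duality, a proper compact subset of $\mathbb S^{N-1}$ has trivial \v Cech cohomology in degree $N-1$. So $\Phi_x$ is onto. It follows that \emph{every} geodesic of $M$ is minimizing. In particular there are no conjugate points, and the exponential maps are diffeomorphisms. Moreover, $\Phi_x(\xi)$ is the only unit vector at $x$ whose ray ends at $\xi$.

Let $\sigma$ be a geodesic with forward endpoint $\xi$. As $t\to\infty$, the vectors $-\nabla d(\cdot,\sigma(t))(x)$ can accumulate only at directions of rays ending at $\xi$. So they converge to $-\nabla b_\xi(x)$, for every $x$. Integrating along curves, we see that the Busemann function of $\sigma$ is $b_\xi$ plus a constant. Thus $M_0$ is asymptotically harmonic, and (B) gives (i).\qed

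\section{Proof of Theorem \ref{rellich}}\label{s9}

For $\lambda\ge\lambda_0$ we have $\lambda^m-\lambda_0^m\ge m\lambda_0^{m-1}(\lambda-\lambda_0)$. The spectral theorem gives $Q_m\ge m\lambda_0^{m-1}Q$. This proves the first assertion, and also $\mathfrak h_m\ge m\lambda_0^{m-1}\mathfrak h$.

For the upper bounds, let $\|u\|_A$ denote either of the norms
\[
\Big(\int_0^\infty\frac{u^*(V)^2}{\varrho(A+V)^2}\,dV\Big)^{1/2},\qquad\Big(\int_M\frac{u^2}{(A+r)^2}\Big)^{1/2}.
\]
The first is a norm because its weight is decreasing. Both decrease with $A$, and $\|u\|_A\le\theta_A\|u\|_2$ with $\theta_A\to0$ as $A\to\infty$. Suppose that $Q_m\ge c\|\cdot\|_A^2$ on $C_c^\infty(M)$ for some $A$, and hence for all larger $A$. The inequality extends to the domain of $(-\Delta)^m$, for which $C_c^\infty(M)$ is a core \cite{Ch}.

Write $u=u_1+u_2$, where $u_1$ is the spectral projection of $u$ to $[\lambda_0,\lambda_0+\eps]$. Then
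\[
Q_m(u_1)\le m(\lambda_0+\eps)^{m-1}Q(u),\qquad\|u_2\|_2^2\le Q(u)/\eps.
\]
Therefore
\[
\|u\|_A\le\Big[\Big(\frac{m(\lambda_0+\eps)^{m-1}}c\Big)^{1/2}+\frac{\theta_A}{\sqrt\eps}\Big]\,Q(u)^{1/2}.
\]
Take $\eps$ small and then $A$ large. We obtain $Q\ge c'\|\cdot\|_A^2$ for any prescribed $c'<c/(m\lambda_0^{m-1})$. For the first norm this gives $\mathfrak h_m\le m\lambda_0^{m-1}\mathfrak h$. For the second, Theorem \ref{sharp} gives $c\le m\lambda_0^{m-1}/4$.

Finally, $Q_2(u)=\|(\Delta+\lambda_0)u\|_2^2+2\lambda_0Q(u)$. If $N\ge5$, the Euclidean Rellich inequality in a chart, interior elliptic estimates and Proposition \ref{weak} give
\[
\int_{B(o,1)}\frac{u^2}{r^4}\le C\|u\|_{H^2(B(o,2))}^2\le C\|(\Delta+\lambda_0)u\|_2^2+C\|u\|_{L^2(B(o,3))}^2\le CQ_2(u).
\]
Outside $B(o,1)$ we have $r^{-4}\le r^{-2}$, and \eqref{PR} follows.\qed

\end{document}
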